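\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\dm}[1]{\Delta m^2_{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{DENSITY-INDEPENDENT SUM RULES FOR NEUTRINO OSCILLATIONS AT A NEUTRINO FACTORY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exact three flavor sum rules are derived for the sign of $\dm{32}$, for $\theta_{13}$ and for $\delta$, none of which needs a model of the Earth's density. For $\delta$, the density profile cancels identically in a ratio of two alternating sums of appearance probabilities at the energies $E_1,E_1/2,E_1/3,\dots$, whatever its size, shape or asymmetry. At $L=3000$ km three energies suffice, with a proven remainder below $0.006$ in $\sin\delta$. The statistical cost and the best baseline are estimated.
\end{abstract}

\section{Introduction}

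Solar, atmospheric, reactor and accelerator experiments have established oscillations among three flavors \cite{nufit}. I use the standard parametrization of the MNS matrix $U$, with $0<\dm{21}<|\dm{32}|$, and define
\begin{gather*}
M\equiv U\,{\rm diag}(0,\dm{21},\dm{31})\,U^\dagger,\qquad
D\equiv\max(|\dm{31}|,|\dm{32}|),\\
\dm{ee}\equiv\dm{31}-s_{12}^2\dm{21}.
\end{gather*}

Yasuda \cite{yasuda} showed that a neutrino factory can determine (1) the sign of $\dm{32}$, (2) $\theta_{13}$ and (3) $\delta$. He found that the signal for $\delta$ is largest near $L=3000$ km and $E_\mu=40$--$50$ GeV. His analysis treats the density of the Earth as known. He therefore recommended $L<1000$ km for $\theta_{13}$, and left open how ignorance of the profile limits the measurement of $\delta$.

Later work has reduced this dependence but, to my knowledge, has not removed it. Current neutrino factory fits put a prior on the density \cite{dg}. In uniform matter there is an exact invariant \cite{nhs}, the T asymmetry is nearly insensitive to the density at moderate baselines \cite{xing,kss}, and the fake CP asymmetry vanishes at a special energy \cite{bs}. Varying profiles have been treated to first order in $\theta_{13}$ \cite{ahlo} or in the density variation \cite{ss}, and their effect was found to be small for realistic models of the Earth. In general, however, $P(\nu_e\to\nu_\mu)-P(\nu_\mu\to\nu_e)$ contains a matter-induced part. The known exact ways of eliminating it require a reversed beam or an antimatter medium \cite{ahlo,bps}. The closest precedent is Lipari's expansion in $1/E$ for uniform matter \cite{lipari}, whose leading T-even and T-odd terms carry the same matter factor. The two flavor form of that factor for a general profile appears in \cite{ams}.

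Here I show that this common factor survives for an arbitrary profile. I also show that the asymptotic coefficients it multiplies are given \emph{exactly} by data at finite energy. The main result is Eq.~(\ref{main}), which measures $\delta$ with one source, one detector and no input on the density. Eqs.~(\ref{sign}) and (\ref{theta}) treat the other two problems, under upper bounds on the column density. No parameter is assumed small in these three results. For numerical illustrations I take $\dm{21}=7.5\times10^{-5}\,{\rm eV}^2$, $D=2.5\times10^{-3}\,{\rm eV}^2$, $s_{12}^2=0.31$, $s_{13}^2=0.022$ and $s_{23}^2=0.5$.

\section{Neutrino factories}

Stored $\mu^+$ and $\mu^-$ give access to $P_{\alpha\beta}\equiv P(\nu_\alpha\to\nu_\beta)$ for $\alpha=e,\mu$, and to the antineutrino probabilities $\bar P_{\alpha\beta}$ \cite{geer}. I will mostly use
\[
Q_\pm\equiv P_{e\mu}\pm P_{\mu e}.
\]
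Let the matter potential $A(x)=\sqrt2G_FN_e(x)$ be any real integrable function, and put
\[
z\equiv\frac{L}{2E},\qquad \phi(t)\equiv\int_0^{Lt}A\,dx,\qquad \Phi\equiv\phi(1).
\]
For an electron fraction $1/2$ and mean density $\bar\rho$ one has $\Phi\simeq(\bar\rho/{\rm g\,cm^{-3}})\times(L/5170\,{\rm km})$. With $\Pi$ the projector on $\nu_e$, the evolution is
\begin{equation}
i\frac{dS}{dt}=\left[zM+\phi'(t)\,\Pi\right]S,\qquad S(0)=1,\qquad P_{\alpha\beta}=|S_{\beta\alpha}(1)|^2 .
\label{evol}
\end{equation}
Three properties of (\ref{evol}) are needed: analyticity in $z$, bounds for real $z$, and the expansion at $z=0$.

Complex conjugation of (\ref{evol}) gives the familiar relation $\bar P_{\alpha\beta}(z)=P_{\alpha\beta}(-z)$. Infinite energy, $z=0$, thus lies \emph{between} the neutrino and the antineutrino data. The matrix $S$ is entire in $z$, and every solution $\psi$ of (\ref{evol}) obeys
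\begin{equation}
\frac{d}{dt}\|\psi\|^2=2\,(\Im z)\,\langle\psi|M|\psi\rangle .
\label{norm}
\end{equation}
Hence $P_{\alpha\beta}(z)=S_{\beta\alpha}(z)\,[S_{\beta\alpha}(z^*)]^*$ is entire and bounded by $e^{D|\Im z|}$. It has exponential type at most $D$, whatever the profile.

Next, for real $z$ and every profile,
\begin{equation}
P_{e\mu},\ P_{\mu e},\ P_{e\tau}\le\beta^2z^2,\qquad |Q_-|\le K|z|^3,
\label{bounds}
\end{equation}
where
\[
\beta^2\equiv|M_{e\mu}|^2+|M_{e\tau}|^2,\qquad K\equiv|U_{e1}U_{e2}U_{e3}|\,\dm{21}\dm{31}\dm{32}.
\]
To prove this, choose an orthonormal basis $a,b$ of the $\mu\tau$ plane such that $M$ is tridiagonal in the basis $(e,a,b)$, with $M_{ae}=\beta$ and $M_{ba}=\beta'\ge0$. Evaluating $|\det(e,Me,M^2e)|$ in this basis and in the mass basis gives $\beta^2\beta'=K$.

Let $v$ be the $\mu\tau$ part of $S(t)e$. Eq.~(\ref{evol}) gives $d\|v\|/dt\le|z|\beta$ and $d|v_b|/dt\le|z|\beta'\|v\|$. At $t=1$, therefore, $\|v\|\le|z|\beta$ and $|v_b|\le z^2\beta\beta'/2$. Integrating backwards gives the same bounds for the $\mu\tau$ part of $S(1)^\dagger e$. Both vectors have squared norm $1-P_{ee}$, and their $\mu$ components give $P_{e\mu}$ and $P_{\mu e}$ respectively. This proves the first part of (\ref{bounds}). For either vector,
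\[
|\langle\mu|v\rangle|^2-|\langle\mu|a\rangle|^2\|v\|^2=\Re\left[v_b^*(c_1v_b+c_2v_a)\right],
\]
with $c_1=|\langle\mu|b\rangle|^2-|\langle\mu|a\rangle|^2$ and $c_2=2\langle\mu|a\rangle\langle b|\mu\rangle$. Since $c_1^2+|c_2|^2=1$, the modulus of the right side is at most $|v_b|\|v\|\le K|z|^3/2$. Subtracting the two identities proves the second part.

For the expansion at $z=0$, write $S(1)=e^{-i\Phi\Pi}e^{-iX}$ and $\tilde M(t)=e^{i\phi\Pi}Me^{-i\phi\Pi}$. For small real $z$ the matrix $X$ is Hermitian and is given by the Magnus series \cite{magnus}
\[
X=z\int_0^1\tilde M\,dt-\frac{i z^2}{2}\int_0^1dt\int_0^tdt'\,[\tilde M(t),\tilde M(t')]+O(z^3).
\]
Define
\[
F\equiv\int_0^1e^{-i\phi}dt,\quad F_1\equiv\int_0^1\left(t-\tfrac12\right)e^{-i\phi}dt,\quad W\equiv(M^2)_{\mu e}-2M_{ee}M_{\mu e}.
\]
The $\mu e$ element of the commutator is $W(e^{-i\phi(t')}-e^{-i\phi(t)})$, so that
\begin{gather*}
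X_{\mu e}=zM_{\mu e}F+iz^2WF_1+O(z^3),\\
X_{\tau e}=zM_{\tau e}F+O(z^2),\qquad X_{\mu\tau}=zM_{\mu\tau}+O(z^2).
\end{gather*}
Expanding $e^{-iX}$ to second order gives
\[
Q_+=2|X_{\mu e}|^2+O(z^4),\qquad Q_-=2\Im(X_{e\mu}X_{\mu\tau}X_{\tau e})+O(z^4).
\]
Put $Z\equiv M_{e\mu}W$ and $\Gamma\equiv2iF^*F_1$, and note that $\Im Z=\Im(M_{e\mu}M_{\mu\tau}M_{\tau e})$. Then
\begin{align}
Q_+&=2z^2|F|^2|M_{e\mu}|^2+2z^3\Re(Z\Gamma)+O(z^4),\nonumber\\
Q_-&=2z^3|F|^2\Im Z+O(z^4),\label{taylor}\\
P_{e\tau}&=z^2|F|^2|M_{e\tau}|^2+O(z^3).\nonumber
\end{align}
For constant $A$ this reduces to Lipari's expansion \cite{lipari}. With $u_j\equiv U_{\mu j}U_{ej}^*$ one has $M_{\mu e}=\dm{21}u_2+\dm{31}u_3$, and therefore
\begin{align}
Z&=|M_{e\mu}|^2(\dm{31}-2M_{ee})-\dm{21}\dm{32}\,u_2M_{e\mu},\label{Z}\\
\Im Z&=J\dm{21}\dm{31}\dm{32}=\tfrac12K\sin2\theta_{23}\sin\delta,\nonumber
\end{align}
where $J$ is the Jarlskog invariant.

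The coefficients in (\ref{taylor}) can now be expressed through measurable quantities. Choose any energy $E_1$ above the first vacuum oscillation maximum, that is,
\begin{equation}
h\equiv\frac{L}{2E_1},\qquad y\equiv Dh<\pi .
\label{nyq}
\end{equation}
For a real linear combination $Q$ of appearance probabilities, with antineutrino counterpart $\bar Q$, define
\begin{align*}
I_2[Q]&\equiv\sum_{j=1}^\infty\frac{(-1)^{j+1}}{j^2}\left[Q(E_1/j)+\bar Q(E_1/j)\right],\\
I_3[Q]&\equiv\sum_{j=1}^\infty\frac{(-1)^{j+1}}{j^3}\left[Q(E_1/j)-\bar Q(E_1/j)\right].
\end{align*}
Let $I_k^{(n)}$ denote the sum of the first $n$ terms, with the $j$th term multiplied by $w_j\equiv\binom{2n}{n+j}/\binom{2n}{n}$.

\emph{If $Q=q_2z^2+q_3z^3+\cdots$, then for every profile}
\begin{equation}
I_2[Q]=q_2h^2,\qquad I_3[Q]=q_3h^3 .
\label{sums}
\end{equation}
\emph{With $\rho_n\equiv[2\sin(y/2)]^{2n}/\binom{2n}{n}$, the finite sums satisfy}
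\begin{align}
\bigl|I_2^{(n)}[Q_+]-I_2[Q_+]\bigr|&\le\rho_nh^2\beta^2,\nonumber\\
\bigl|I_3^{(n)}[Q_-]-I_3[Q_-]\bigr|&\le\rho_nh^3K,\label{err}\\
\bigl|I_3^{(n)}[Q_+]-I_3[Q_+]\bigr|&\le\rho_nh^3D\beta^2 .\nonumber
\end{align}

The idea, borrowed from signal theory, is that a missing sample of an oversampled band-limited function can be restored from the others \cite{marks}. The proof uses the Duffin--Schaeffer inequality \cite{ds}: if $g$ is entire of exponential type at most $D$, and is real with $|g|\le C$ on the real axis, then $g'^2+D^2g^2\le D^2C^2$ there.

This inequality says that $\arcsin(g/C)$ has slope at most $D$ in modulus. Consequently
\[
|g(z+h/2)-g(z-h/2)|\le2C\sin(y/2).
\]
The difference is again a function of the same class, so the step can be repeated $2n$ times. Setting $z=0$ and dividing by $\binom{2n}{n}$ gives
\begin{equation}
\Bigl|g(0)-\sum_{j=1}^n(-1)^{j+1}w_j\,[g(jh)+g(-jh)]\Bigr|\le C\rho_n .
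\label{interp}
\end{equation}
The left side does not change when a constant is added to $g$.

Apply (\ref{interp}) to $g=Q/z^2$ and to $g=[Q(z)-Q(-z)]/2z^3$. The sum becomes $I_2^{(n)}/h^2$ and $I_3^{(n)}/h^3$ respectively. As $n\to\infty$ we have $\rho_n\to0$ by (\ref{nyq}), while $w_j\to1$ with $0\le w_j\le1$. The series converge absolutely, so (\ref{sums}) follows.

For (\ref{err}), the bounds (\ref{bounds}) give $|Q_+/z^2-\beta^2|\le\beta^2$ and $|Q_-/z^3|\le K$, which prove the first two lines. The Duffin--Schaeffer inequality also gives $|(Q_+/z^2)'|\le D\beta^2$. Hence $|Q_+(z)-Q_+(-z)|\le2D\beta^2|z|^3$, which proves the third.

The convergence is fast. For $y=0.5$ one finds $\rho_2=1.0\times10^{-2}$ and $\rho_3=7.3\times10^{-4}$, and for $y=1$ one finds $\rho_4=1.0\times10^{-2}$. The relations are linear and hold for each $E_1$, so they may be averaged over $E_1$. Energy bins of finite width can therefore be used.

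\section{The sign of $\dm{32}$}

In \cite{yasuda} the sign is read from the difference between the wrong sign muon rates for the two polarities. That difference contains both the matter effect and genuine CP violation. They are separated by (\ref{taylor}) and (\ref{sums}), which give
\[
I_3[Q_+]=2h^3\Re(Z\Gamma).
\]
Assume the ranges $\dm{21}/|\dm{31}|\le0.035$, $s_{12}^2\le0.35$, $0.02\le s_{13}^2\le0.025$ and $0.4\le s_{23}^2\le0.6$, which contain the measured values \cite{nufit}.

\emph{For every $\delta$ and every profile with $A\ge0$ and $0<\Phi\le2.6$,}
\begin{equation}
{\rm sign}\,\dm{32}={\rm sign}\,I_3[P_{e\mu}+P_{\mu e}].
\label{sign}
\end{equation}
For $\bar\rho\simeq3.4\,{\rm g/cm^3}$ this covers baselines up to about $3900$ km.

I first locate $\Gamma$ in the complex plane. Since $2t-1=\int_0^1{\rm sign}(t-t'')\,dt''$,
\[
\Gamma=i\iiint{\rm sign}(t-t'')\,e^{-i[\phi(t)-\phi(t')]}\,dt\,dt'\,dt''.
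\]
Order the three points as $t_1<t_2<t_3$, and put $p=\phi(t_2)-\phi(t_1)$ and $q=\phi(t_3)-\phi(t_2)$. The six orderings add up to $2\sin(p+q)+2i(\cos q-\cos p)$, so
\[
\Gamma=4\iiint_{t_1<t_2<t_3}\sin\frac{p+q}2\left[\cos\frac{p+q}2+i\sin\frac{p-q}2\right]dt_1\,dt_2\,dt_3 .
\]
Here $p,q\ge0$ and $p+q\le\Phi<\pi$. It follows that $\Re\Gamma>0$ and $|\arg\Gamma|\le\Phi/2$.

Next, (\ref{Z}) can be written as
\[
Z=|M_{e\mu}|^2(\dm{31}-2M_{ee})(1-\xi),\qquad
\xi=\frac{\dm{21}u_2}{M_{\mu e}}\,\frac{\dm{32}}{\dm{31}-2M_{ee}} .
\]
In the stated ranges $|u_2|\le0.42$ and $|u_3|\ge0.088$. Thus $|\dm{21}u_2|\le0.17\,|\dm{31}u_3|$ and $|\dm{21}u_2/M_{\mu e}|\le0.205$. Also $|\dm{32}/\dm{31}|\le1.035$ and $1-2M_{ee}/\dm{31}\ge0.925$. Therefore $|\xi|\le0.23$ and $|\arg(1-\xi)|<0.24$.

Because $0.24+\Phi/2<\pi/2$, the real part of $(1-\xi)\Gamma$ is positive. So $\Re(Z\Gamma)$ has the sign of $\dm{31}$, which proves (\ref{sign}). With finitely many energies, the sign is settled once $|I_3^{(n)}[Q_+]|$ exceeds the last bound in (\ref{err}) plus the experimental error.

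\section{The magnitude of $\theta_{13}$}

The sums above involve the unknown factor $|F|^2$, so they do not fix the overall strength of $\nu_e$ conversion. A different sum rule does. Its method is that of the Bode--Fano limits in network theory \cite{bode}.

\emph{For $\dm{32}>0$ and every profile,}
\begin{equation}
\int_0^\infty dE\,\ln\frac1{P_{ee}\bar P_{ee}}\le\pi LM_{ee}=\pi L\left(s_{13}^2\dm{ee}+s_{12}^2\dm{21}\right).
\label{theta}
\end{equation}
\emph{Equality holds for every profile with $A\ge0$ and}
\begin{equation}
\Phi<\Phi_*\equiv\frac{\pi-4\gamma}{\sin2\gamma},\qquad\cos\gamma\equiv|U_{e1}|.
\label{phistar}
\end{equation}

To see this, note that $M\ge0$. By (\ref{norm}), $|S_{ee}(z)|\le1$ for $\Im z\le0$. The Poisson--Jensen inequality for bounded analytic functions \cite{garnett} then gives, for $\eta>0$,
\[
\ln|S_{ee}(-i\eta)|\le\frac\eta\pi\int_{-\infty}^\infty\frac{\ln|S_{ee}(z)|}{z^2+\eta^2}\,dz .
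\]
Since $S_{ee}=e^{-i\Phi}[1-izM_{ee}+O(z^2)]$, the left side is $-\eta M_{ee}+O(\eta^2)$. Divide by $-\eta$ and let $\eta\to0$, using monotone convergence. With $|dz|/z^2=2\,dE/L$ the result is (\ref{theta}).

Equality holds if $|S_{ee}|$ is bounded away from zero in the lower half plane, because $\ln|S_{ee}|$ is then a bounded harmonic function. Let $r(t)$ be the modulus of the $\nu_1$ component of $S(t)e$, so that $r(0)=\cos\gamma$. The term $zM$ does not act on this component, and $\|S(t)e\|\le1$ for $\Im z\le0$. Hence
\[
\frac{dr}{dt}\ge-\phi'\sin\gamma\cos\gamma\,\sqrt{1-r^2},
\]
which integrates to $\arccos r(1)\le\gamma+\frac12\Phi\sin2\gamma$. Therefore
\[
|S_{ee}|\ge r\cos\gamma-\sqrt{1-r^2}\,\sin\gamma\ge\cos\left(2\gamma+\tfrac12\Phi\sin2\gamma\right).
\]
This is positive under (\ref{phistar}), which completes the proof. Numerically $\Phi_*=0.76$. The Fermilab--SURF baseline, with $L=1285$ km and $\Phi\simeq0.71$, is within this range.

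For $\dm{32}<0$, the replacements $M\to\dm{21}-M$ and $z\to-z$ give the inequality with $\pi L(s_{13}^2|\dm{ee}|+c_{12}^2\dm{21})$ on the right. I do not obtain an equality for this ordering when $\dm{21}\ne0$.

In the approximation $\dm{21}=0$, used for $\theta_{13}$ in \cite{yasuda}, one may set $\theta_{12}=0$. The proof of equality then applies to both orderings, with $\gamma=\theta_{13}$ and $\Phi_*=8.7$. Since $P_{e\mu}=s_{23}^2(1-P_{ee})$ in this limit,
\[
-\int_0^\infty dE\,\ln\left[\left(1-\frac{P_{e\mu}}{s_{23}^2}\right)\left(1-\frac{\bar P_{e\mu}}{s_{23}^2}\right)\right]=\pi Ls_{13}^2|\dm{32}| .
\]
In that approximation the density gives no reason to keep $L<1000$ km, since the rule holds up to nearly $10^4$ km.

The three flavor equality involves energies down to the solar oscillation region, which a real experiment will not cover. The integrand is non-negative, however, so any finite energy window gives a density-independent lower bound on $\theta_{13}$.

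\section{The magnitude of $\delta$}

The quantity $R_\delta$ of \cite{yasuda} cannot be formed without the density profile. The ratio below can. From the explicit form of $U$,
\[
M_{e\mu}=c_{13}s_{13}s_{23}\dm{ee}\,(e^{-i\delta}+\epsilon),\qquad
\epsilon\equiv\frac{s_{12}c_{12}c_{23}\dm{21}}{s_{13}s_{23}\dm{ee}},\qquad|\epsilon|\simeq0.094 .
\]
Eqs.~(\ref{taylor}) and (\ref{sums}) give
\begin{equation}
I_3[Q_-]=h^3|F|^2K\sin2\theta_{23}\sin\delta,\qquad I_2[Q_+]=2h^2|F|^2|M_{e\mu}|^2 .
\label{two}
\end{equation}
The profile enters both only through $|F|^2$, and dividing gives the main result.

\emph{For every $E_1>DL/2\pi$, either mass ordering and every profile with $F\ne0$,}
\begin{equation}
\boxed{\ \frac{2E_1}{L}\,\frac{I_3[P_{e\mu}-P_{\mu e}]}{I_2[P_{e\mu}+P_{\mu e}]}=\tau\equiv\frac{\dm{31}\dm{32}}{\dm{ee}}\,\frac{\epsilon\sin\delta}{1+2\epsilon\cos\delta+\epsilon^2}\ }
\label{main}
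\end{equation}
In particular, matter-induced T violation cancels exactly in $I_3[Q_-]$, however asymmetric the profile is. A nonzero value proves that $J\ne0$ without reversing the beam.

The condition $F\ne0$ is checked by the data, since it is equivalent to $I_2[Q_+]\ne0$. It holds automatically if $A\ge0$ and $\Phi<\pi$, because then
\[
|F|\ge\Re(e^{i\Phi/2}F)\ge\cos(\Phi/2).
\]
In uniform matter it fails only at the magic baselines \cite{magic}, where $\Phi$ is a nonzero multiple of $2\pi$.

Eq.~(\ref{main}) leaves a twofold ambiguity in $\delta$. If $P_{e\tau}$ or $P_{ee}$ is also measured, the same argument gives
\[
\frac{I_2[P_{e\mu}]}{I_2[P_{e\mu}+P_{e\tau}]}=\frac{|M_{e\mu}|^2}{\beta^2}
=\frac{s_{13}^2s_{23}^2(\dm{ee})^2(1+2\epsilon\cos\delta+\epsilon^2)}{s_{13}^2(\dm{ee})^2+s_{12}^2c_{12}^2(\dm{21})^2}.
\]
This fixes $\cos\delta$, again for any profile, and $\delta$ is then unique.

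As a check, in vacuum $Q_-=4J(\sin\dm{21}z+\sin\dm{32}z-\sin\dm{31}z)$. The Fourier series $\sum_j(-1)^{j+1}j^{-3}\sin j\theta=\theta(\pi^2-\theta^2)/12$, valid for $|\theta|\le\pi$, gives $I_3[Q_-]=2Jh^3\dm{21}\dm{31}\dm{32}$. This agrees with (\ref{two}) for $F=1$.

With only $n$ energies, (\ref{err}) and (\ref{two}) imply
\begin{equation}
\bigl|I_3^{(n)}[Q_-]-h\tau I_2^{(n)}[Q_+]\bigr|\le\rho_nh^3\,(K+|\tau|\beta^2).
\label{finite}
\end{equation}
No property of the Earth appears here. A value of $\delta$ that violates (\ref{finite}) is excluded for all profiles at once.

To see the size of the remainder, let $\hat\tau\equiv I_3^{(n)}[Q_-]/(hI_2^{(n)}[Q_+])$. Write $\tau=\tau_0\sin\delta$ with $\tau_0=K\sin2\theta_{23}/(2|M_{e\mu}|^2)$. For $\theta_{23}=\pi/4$ one has $\beta^2/(2|M_{e\mu}|^2)=(1+\epsilon^2)/|e^{-i\delta}+\epsilon|^2$. For $|\epsilon|<0.1$ this is below $1.25$, and $|\tau|\beta^2/K<1.03$. Then (\ref{err}) and (\ref{finite}) give
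\[
\left|\frac{\hat\tau}{\tau_0}-\sin\delta\right|\le\frac{2.03\,\rho_n}{|F|^2-1.25\,\rho_n},
\]
whenever the denominator is positive.

Take $L=3000$ km and the three energies $38$, $19$ and $12.7$ GeV, for which $y=0.5$ and $w_j=3/4,\,3/10,\,1/20$. The remainder is below $0.006$ for \emph{every} non-negative profile with $\Phi\le2$, that is, with mean density up to $3.4\,{\rm g/cm^3}$. For uniform density $3.3\,{\rm g/cm^3}$, where $|F|^2=0.73$, the bound is about $0.002$.

Finally I turn to the choice of $L$ and $E_\mu$. Unlike the results above, what follows is an estimate. It includes Poisson errors only, assumes perfect flavor and charge identification, and uses the leading term of (\ref{taylor}) for the event numbers. With $x=E/E_\mu$, the unpolarized muon decay spectra \cite{geer} and a cross section linear in energy give
\begin{gather*}
\frac{dN_{e\mu}}{dx}=6N_0\,x(1-x),\qquad\frac{dN_{\mu e}}{dx}=N_0\,x(3-2x),\\
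N_0=\frac{N_\mu n_T\,\sigma_{\nu N}(E_\mu)\,|M_{e\mu}|^2|F|^2}{2\pi m_\mu^2}.
\end{gather*}
Here $N_\mu$ is the number of useful decays of each sign, $n_T$ is the number of target nucleons, and $\sigma_{\nu N}(E)=0.67\times10^{-38}\,{\rm cm^2}\,(E/{\rm GeV})$. The antineutrino rates are half as large.

Average $I_3^{(3)}[Q_-]/h^3$ uniformly in $\ln E_1$ over $0.45<E_1/E_\mu<0.9$. The resulting weight $\omega(x)$ takes the values $(\frac34,-\frac3{10},-\frac14,\frac1{20})/\ln2$ on the successive intervals bounded by $x=0.9,\,0.45,\,0.3,\,0.225,\,0.15$. The error of the denominator of (\ref{main}) is negligible, and with $z_0=L/2E_\mu$,
\[
{\rm Var}\,\hat\tau\simeq\frac{3}{4z_0^2N_0}\int\frac{dx}{x}\,\omega^2\left[\frac1{6(1-x)}+\frac1{3-2x}\right]=\frac{0.78}{z_0^2N_0}.
\]
Since $\tau_0\simeq|\epsilon|D$, the error on $\sin\delta$ is about $0.88/(|\epsilon|Dz_0\sqrt{N_0})$.

Holding $\rho_3$ fixed means holding $z_0$ fixed. In uniform matter $N_0$ is then proportional to $\sin^2(\Phi/2)/\Phi$, which is largest at $\tan(\Phi/2)=\Phi$. This gives $\Phi=2.33$, or $L\simeq3500$ km, so the optimum found in \cite{yasuda} for a known density also suits the sum rule.

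For $L=3000$ km and $E_\mu=50$ GeV, the average of $\rho_3$ is below $0.005$. With $N_\mu=10^{21}$ and a 10 kt detector, $N_0\simeq3500$ and the error on $\sin\delta$ is about $0.4$. With the exposure considered in \cite{dg}, $N_\mu=5\times10^{21}$ and 40 kt, it is about $0.09$. I have not optimized the weight $\omega$.

\section{Summary}

Neutrino and antineutrino probabilities form a single band-limited function of $L/E$, and matter does not change the band limit. From this I have derived exact three flavor relations for the three measurements discussed in \cite{yasuda}. The phase $\delta$ follows from (\ref{main}) for any profile with $F\ne0$, and the remainder for finitely many energies is bounded by (\ref{finite}). The sign of $\dm{32}$ follows from (\ref{sign}) for $\Phi\le2.6$. The angle $\theta_{13}$ obeys (\ref{theta}), which is an equality for the normal ordering when $\Phi<\Phi_*$.

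Knowledge of the density profile is thus not a prerequisite for measuring $\delta$. The gain is in model independence, and I do not claim a smaller statistical error than that of a fit which trusts an Earth model. The method requires $\nu_\mu\to\nu_e$ data, so it needs either electron charge identification or a conventional beam on the same baseline, as proposed in \cite{kss}. Backgrounds, energy resolution and cross section errors remain to be included.

\end{document}
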